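\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\lbr}{[\hspace{-1.5pt}[}
\newcommand{\rbr}{]\hspace{-1.5pt}]}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HF}{\mathbf H_F}
\newcommand{\WHF}{\hat{\mathbf H}_F}
\newcommand{\DD}{\mathbf D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fb}{\mathfrak b}
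\newcommand{\fii}{\mathfrak i}
\newcommand{\cP}{\mathcal P}
\newcommand{\End}{\operatorname{End}}

\title{The sharp structure theorem for the formal affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every commutative coefficient ring and every semisimple root datum, exactly when the formal affine Hecke algebra is the stabilizer of the formal group algebra. Over Noetherian rings and Krull domains we compute the stabilizer whenever $\ka$ is regular. Over these rings we also show that, apart from explicit exceptions at the primes $2$ and $3$, the formal affine Hecke algebra consists of all invariant-linear endomorphisms that preserve one principal ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $F(x,y)=x+y+axy+\cdots$ be a formal group law over a commutative ring $R$, and fix a root datum with lattice $\La$ and Weyl group $W$. The formal group algebra of \cite{CPZ} carries operators of Demazure type. In \cite{HMSZ} they were deformed to elements $T_i$, which generate the formal affine Hecke algebra $\HF$. The coefficient ring $A$ of $\HF$ is the formal group algebra with one extra variable. It is localized at the values $\ka_\al$ of a series $\ka$ attached to $F$, unless $\ka=0$. The multiplicative and additive laws give completions of the affine Hecke algebra and of its degenerate form.

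Let $\WHF$ consist of those combinations of the products $T_{I_w}$, with coefficients in $A[1/x_\al]$, that map $A$ to itself. Zhong's structure theorem \cite[Theorem 4.10]{Zh} states that $\WHF=\HF$, with basis $\{T_{I_w}\}_{w\in W}$, under three hypotheses: twice the torsion index is regular in $R$; either $2$ is invertible or there is no factor $C_n^{sc}$; and either $\ka=0$ or $a$ is regular. Thus characteristic $2$, the torsion primes, and $Sp_{2n}$ over the Lazard ring are all left out. Zhao and Zhong \cite{ZZ} proved a version for modified generators, still assuming that the torsion index is regular and that $2$ is invertible in type $C_n^{sc}$. Calm\`es, Zainoulline and Zhong \cite{CZZ2} treated Kac--Moody root systems, over domains of characteristic zero and for lattices in which the roots are primitive.

Our first aim is to find the exact range of the structure theorem. Theorem \ref{thm:main} gives a necessary and sufficient condition that involves only the generators $T_i$, and that holds for every commutative ring. It shows that the torsion index is irrelevant. If $\ka=0$, then $\WHF=\HF$ exactly when $2$ is regular and, in the presence of a factor $C_n^{sc}$, invertible (Corollary \ref{cor:explicit}). If $\ka$ is regular, the answer is quite different. Suppose that $R$ is Noetherian or a Krull domain, for instance the Lazard ring. Then type $C_n^{sc}$ causes no difficulty, and equality fails exactly when there is a factor $B_n^{ad}$ and $2$ is a zero divisor in $R[1/a]$. In Theorem \ref{thm:stab} we compute $\WHF$ in these cases too, and we give a corrected structure theorem that has no exceptions for such $R$ and $F$.

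Our second aim is to remove the restriction on the coefficients in the definition of $\WHF$. For $R$ Noetherian or Krull, Theorem \ref{thm:end} identifies $\HF$ with the ring of \emph{all} $A^W$-linear endomorphisms of $A$ that preserve an explicit principal ideal, and lists exactly the cases in which this fails. When $\ka$ is regular, failure occurs only for factors of type $A_2$ or $G_2$ with $[3]x$ a zero divisor. Corollary \ref{cor:denom} then determines which denominators may be allowed in the structure theorem.

The model for Theorem \ref{thm:end} is the residue construction of Ginzburg, Kapranov and Vasserot \cite{GKV}. It was developed for abelian varieties by Rains \cite{Ra}, and Cri\c{s}an \cite{Cr} recast it, for cohomology and $K$-theory over $\mathbb C$, as an intersection of two conjugate nil-Hecke algebras. We borrow residue conditions and the comparison of leading coefficients from these papers. Testing operators at a point in general position goes back to \cite{KK}, and is used in \cite{CZZ2}. Here we control the points that are not in general position, in every characteristic, through the lattices $(w-1)\La$. We treat finite root systems only. When $\ka=0$ and $\WHF\ne\HF$, we compute $\WHF$ only in the case of Example \ref{ex}(2).

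Section 2 fixes notation and describes the lattices $(w-1)\La$. Section 3 introduces the algebras and their bases. The criterion is proved in Section 4, the stabilizer is computed in Section 5, and the endomorphism ring is treated in Section 6.

\section{Formal group algebra and root data}

Throughout, $R\neq0$. We write $\imath x$ for the formal inverse of $x$, and $[m]x$ for its $m$-fold formal sum. An element is \emph{regular} on a module if multiplication by it is injective. The notation $u\sim v$ means that $u$ and $v$ differ by a unit. Put
\[
\mu(x)=-\tfrac{\imath x}{x},\qquad \ka(x)=\tfrac1x+\tfrac1{\imath x},\qquad\text{so that }\ka(0)=-a.
\]
The series $F(x,\imath y)$ is divisible by $x-y$, and the quotient has constant term $1$. Hence
\begin{equation}\label{eq:diff}
x-y\sim F(x,\imath y),\qquad x-\imath x\sim[2]x .
\end{equation}
It follows that $\mu(x)\mu(\imath x)=1$ and
\begin{equation}\label{eq:mu}
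1-\mu(x)=\ka(x)\,\imath x,\qquad 1+\mu(x)\sim\tfrac{[2]x}{x},\qquad \mu(x)^2-1\sim\ka(x)\cdot[2]x .
\end{equation}
If $\ka=0$, then $[2]x\sim2x$. If $[2]x=0$, then $2=0$ and $\imath x=x$, so $\ka=0$.

The formal group algebra $R\lbr\La\rbr_F$ contains elements $x_\la$, $\la\in\La$, with $x_{\la+\nu}=F(x_\la,x_\nu)$. It is the power series ring on the $x_\la$ with $\la$ in any given basis of $\La$, and it is functorial in $R$ and $\La$ \cite[\S2]{CPZ}. A power series with regular constant term is regular. We put
\[
R_F=R\lbr x_\ga\rbr,\qquad S_0=R\lbr\La\rbr_F,\qquad S=R_F\lbr\La\rbr_F=S_0\lbr x_\ga\rbr .
\]

Fix a reduced semisimple root datum with roots $\Sigma\subset\La$, positive roots $\Sigma_+$ and simple roots $\al_i$. By a \emph{factor} we mean a direct factor of the root datum, lattice included. Let $\bar\al\in\{\al,\al/2\}$ be the primitive vector on the ray of a root $\al$. If $\al\in2\La$, then all $\be^\vee(\al)$ are even, so $\al$ is a long root of a component $C_n$. The halves of its positive long roots are dual to the corresponding coroots, so this component is a factor $C_n^{sc}$. Dually, $\al^\vee\in2\La^\vee$ exactly when $\al$ is a short root of a factor $B_n^{ad}$. Here $C_1^{sc}=A_1^{sc}$ and $B_1^{ad}=A_1^{ad}$.

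For $w\in W$ put $\Sigma(w)=\Sigma_+\cap w(-\Sigma_+)$ and $L_w=(w-1)\La$. Let $\fii_w\subset S$ be the finitely generated ideal $(x_\la:\la\in L_w)$. By \eqref{eq:diff}, it is also the ideal generated by all $u-w(u)$, $u\in S$. Let $W^\circ$ be the set of elements of prime order that are not reflections. We call $w\in W^\circ$ \emph{exceptional} if it has order $3$ and lies in the Weyl group of a factor of type $A_2$ or $G_2$.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item If $w\in W^\circ$ is not exceptional, then $2\la_1,2\la_2\in L_w$ for two members $\la_1,\la_2$ of a basis of $\La$.
\item If $w$ is exceptional, then $L_w=\Z\la_1\oplus3\Z\la_2$ for a basis $\la_1,\la_2$ of the corresponding factor. If this factor is $A_2^{ad}$, then no root lies in $L_w+3\La$.
\item A subgroup of $W$ disjoint from $W^\circ$ is trivial or is generated by one reflection.
\end{enumerate}
\end{lemma}

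\begin{proof}
(1) Let $w$ have order $p$, and let $\La^0$ be the kernel of $1+w+\dots+w^{p-1}$. It is a direct summand of $\La$, and $(w-1)\La^0\subseteq L_w\subseteq\La^0$. If $p=2$, then $\La^0$ has rank at least $2$ and $(w-1)\La^0=2\La^0$.

Let $p$ be odd. Then $\La^0$ is a projective $\Z[\zeta_p]$-module of some rank $k\ge1$, and $\La^0/(w-1)\La^0\cong(\Z/p)^k$. By elementary divisors, $L_w$ contains $k(p-2)$ members of a basis, and more if $L_w\neq(w-1)\La^0$. So we may assume that $p=3$, $k=1$ and $L_w=(w-1)\La^0$. The last equality gives $\La=\La^0\oplus\La^w$. The fixed space of $w$ has codimension $2$. After conjugation, $w$ therefore lies in $\langle s_1,s_2\rangle$, where the simple roots $\al_1,\al_2$ span $\La^0_\Q$ and have type $A_2$ or $G_2$.

Suppose that a further simple root $\al_3$ is joined to $\al_2$, say. Then the type is $A_2$, and the projection of $\al_3$ to $\La^0$ is $\frac13\al_2^\vee(\al_3)(\al_1+2\al_2)$. On this element of $\La$ the coroot $\al_3^\vee$ takes the value $\frac23$ or $\frac43$, which is impossible. So $\La^0$ is a factor and $w$ is exceptional.

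(2) On the factor, $\det(w-1)=3$. For $A_2^{ad}$ one can take $\la_1=\al_1-\al_2$.

(3) Such a subgroup is a $2$-group. It has no element of order $4$, since the square of that element would have determinant $1$. So all its nontrivial elements are reflections, and there is at most one.
\end{proof}

\section{The Demazure and Hecke algebras and their bases}

In this section we set up the algebras and prove the basis theorem for a class of generators large enough for later use. We make the assumptions under which $\HF$ is defined in \cite[\S3]{Zh}, and no others: every $x_\al$ is regular in $S$, and either $\ka=0$ or $\ka$ is \emph{regular}, meaning that $\ka(x)$ and all $\ka_\al=\ka(x_\al)$ are regular. Put $\pi=1$ in the first case and $\pi=\prod_{\al\in\Sigma}\ka_\al$ in the second. Let
\[
A=S[\tfrac1\pi]\ \subseteq\ Q=A[\tfrac1{x_\al}:\al\in\Sigma]\ \subseteq\ K,
\]
where $K$ is the total ring of fractions of $A$. Elements of the twisted group algebras $Q_W\subseteq K_W$ are written $f=\sum f_w\de_w$. They act on $K$ by $f\cdot q=\sum f_ww(q)$.

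The element $X_\al=x_\al^{-1}(1-\de_{s_\al})$ acts by an operator $\De_\al$ that preserves $S$ and $A$. We have $X_\al u=s_\al(u)X_\al+\De_\al(u)$ and $X_\al^2=\ka_\al X_\al$. Put
\[
c_\al=x_{2\al}/x_\al\ \text{ if }\al^\vee\in2\La^\vee,\qquad c_\al=1\ \text{ otherwise.}
\]
Then $\fii_{s_\al}=(x_\al c_\al)$. Choosing $\la$ so that $\al^\vee(\la)$ is the positive generator of $\al^\vee(\La)$, we get
\begin{equation}\label{eq:c}
\De_\al(A)\subseteq c_\al A,\qquad \De_\al(x_\la)\sim c_\al .
\end{equation}

We abbreviate the index $\al_i$ to $i$. For each $w$ fix a reduced sequence $I_w$, and let $X_{I_w}$ be the corresponding product of the $X_i$; other products are denoted in the same way. Let $x_w$ and $c_w$ be the products of the $x_\al$ and of the $c_\al$ over $\al\in\Sigma(w)$. The ring $\DD$ generated by $S$ and the $X_\al$ has the left $S$-basis $\{X_{I_w}\}$ \cite[Proposition 7.7]{CZZ1}. So $\DD_A=A\DD$ is a ring with the same basis over $A$. The \emph{leading term} of $X_{I_w}$ is $(-1)^{\ell(w)}x_w^{-1}\de_w$, in the sense that all other $\de_v$ occurring in it have $\ell(v)<\ell(w)$.

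\begin{definition}
A \emph{parameter family} consists of regular elements $z_\al\in A$ such that $w(z_\al)=z_{w(\al)}$ and $z_\al\sim\zeta_\al(x_{\bar\al})$, where $\zeta_\al\in R_F\lbr x\rbr$ depends only on the $W$-orbit of $\al$. We put
\[
z_w=\prod_{\al\in\Sigma(w)}z_\al,\qquad Z_i=z_iX_i,\qquad N(z)=\bigoplus_{w\in W}Qz_w\de_w,
\]
and we let $H(z)$ be the ring generated by $A$ and the $Z_i$.
\end{definition}

\begin{prop}\label{prop:basis}
Let $z$ be a parameter family.
\begin{enumerate}
\item $N(z)$ is a ring containing $H(z)$, and $\{Z_{I_w}\}$ is a $Q$-basis of it.
\item If every $z_\al$ is regular on $Q/A$, then $\DD_A\cap N(z)=\bigoplus_wAZ_{I_w}$.
\item $\{Z_{I_w}\}$ is always an $A$-basis of $H(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\Sigma(wv)\subseteq\Sigma(w)\cup w\Sigma(v)$, the element $z_{wv}$ divides $z_ww(z_v)$. So $N(z)$ is a ring, and it contains the $Z_i$. The leading term of $Z_{I_w}$ is $(-1)^{\ell(w)}z_wx_w^{-1}\de_w$, which gives the basis.

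(2) Let $f=\sum q_wZ_{I_w}\in\DD_A$, and subtract the terms with $q_w\in A$. If anything remains, take $w$ of maximal length with $q_w\ne0$. The coefficient of $X_{I_w}$ is then $q_wz_w\in A$. So $q_w\in A$, a contradiction.

(3) Changing the $z_\al$ by units preserves $H(z)$ and changes leading terms by units. So we may assume that $z_\al=\zeta_\al(x_{\bar\al})$. Since $Z_iu=s_i(u)Z_i+z_i\De_i(u)$, it suffices to prove that $Z_iZ_{I_w}\in\sum_vSZ_{I_v}$. Such a relation survives specialization. We may therefore take $F$ universal and replace $A$ by $U\lbr\La\rbr_F$, where $U$ is the polynomial ring over the Lazard ring on the coefficients of the $\zeta_\al$. The proofs of (1) and (2) apply to this ring.

Suppose that $z_\al u=x_\be v$. The forms of lowest degree of $z_\al$ and $x_\be$ are the variable $\zeta_\al(0)$ and the linear form $\be$, which are coprime. So the lowest form of $u$ is divisible by $\be$. Subtracting a multiple of $x_\be$ and iterating, we see that $x_\be$ divides $u$. Thus (2) applies, and $\bigoplus AZ_{I_w}$ is a ring.
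\end{proof}

Put $t=\mu(x_\ga)$ and $e_\al=\mu(x_\al)$. Let $\vartheta_\al=2x_\ga$ if $\ka=0$, and $\vartheta_\al=(t-t^{-1})/\ka_\al$ if $\ka$ is regular. The \emph{formal affine Hecke algebra} $\HF$ is generated by $A$ and the elements $T_i=\vartheta_iX_i+t\de_{s_i}$. From now on we set
\[
z_\al=\vartheta_\al-tx_\al,\qquad\text{so that}\qquad T_i=t+Z_i .
\]
By \eqref{eq:mu},
\begin{equation}\label{eq:z}
z_\al=2x_\ga-x_\al\ \text{ if }\ka=0,\qquad \ka_\al z_\al\sim t^2-e_\al\ \text{ if }\ka\text{ is regular}.
\end{equation}
These series become regular elements of $S_0$ on setting $x_\ga=0$. So $z$ is a parameter family and $\HF=H(z)$. The elements $T_{I_w}$ and $Z_{I_w}$ have the same leading term. Hence $\{T_{I_w}\}$ is a basis of $\HF$ over $A$ (compare \cite[Corollary 4.12]{Zh}), of $N(z)$ over $Q$, and of $K_W$ over $K$. The stabilizer of \cite[Definition 4.9]{Zh} is
\[
\WHF=\Big\{f=\sum_wq_wT_{I_w}: q_w\in Q,\ f\cdot A\subseteq A\Big\}=\{f\in N(z):f\cdot A\subseteq A\}.
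\]

Finally, put
\[
c=\prod_{\al\in\Sigma_+}c_\al,\qquad g=\prod_{\al\in\Sigma_+}z_\al c_\al .
\]
We have $c=c_im$ and $g=z_ic_im'$ with $m,m'$ fixed by $s_i$. So \eqref{eq:c} shows that $\HF$ preserves the ideals $cA$ and $gA$.

\section{The structure theorem over an arbitrary ring}

In this section the torsion index is replaced by an ideal of determinants. Let $J\subseteq S$ be generated by the determinants $\det(f_j\cdot u_k)$ of size $|W|$, with $f_j\in\DD$ and $u_k\in S$. It is enough to take the $X_{I_w}$ for the $f_j$. Cramer's rule gives the following.

\begin{lemma}\label{lem:cramer}
Let $f=\sum p_wX_{I_w}$ with $p_w\in K$. If $f\cdot A\subseteq A$, then $Jp_w\subseteq A$ for all $w$. If $f\cdot A=0$, then $Jp_w=0$ for all $w$.
\end{lemma}

We use the torsion index $\mathtt t$ only for three root data. There is $u_0\in S$ such that, for sequences $I$ of length at most $|\Sigma_+|$, the constant term of $X_I\cdot u_0$ is $\mathtt t$ if $I$ is reduced of length $|\Sigma_+|$, and is $0$ otherwise (\cite[\S5]{CPZ}, \cite[Lemma 2.7]{Zh}). By triangularity, $\det(X_{I_v}X_{I_w}\cdot u_0)\in J$ has constant term $\pm\mathtt t^{|W|}$. For $A_2^{sc}$ and $C_n^{sc}$ one has $\mathtt t=1$, and for $G_2$ one has $\mathtt t=2$ \cite{Dem}.

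For a prime $\fp$ of $S$, let $W_\fp=\{w:\fii_w\subseteq\fp\}$. This is the subgroup of elements that preserve $\fp$ and act trivially on $S/\fp$.

\begin{lemma}\label{lem:inertia}
If $W_\fp\cap W^\circ=\emptyset$ and $\fp$ contains no $c_\al$, then $J\not\subseteq\fp$.
\end{lemma}

\begin{proof}
Let $\chi:S\to k$ be the map to the residue field of $\fp$. It suffices to find $|W|$ elements $f\in\DD$ for which the maps $u\mapsto\chi(f\cdot u)$ are linearly independent over $k$. Note that $\DD$ contains all $\de_w$. If $W_\fp=1$, the characters $\chi w$ are distinct, and hence independent.

Otherwise $W_\fp=\{1,s_\al\}$, by Lemma \ref{lem:lattice}(3). The map $\partial=\chi\De_\al$ satisfies $\partial(uv)=\chi(u)\partial(v)+\partial(u)\chi(v)$, and it is nonzero by \eqref{eq:c}. Let $w$ run over representatives of $W_\fp\backslash W$. The maps $\chi w$ and $\partial w$ span a plane on which the operator $\phi\mapsto\phi(u\,\cdot)$ has the single eigenvalue $\chi w(u)$, for each $u\in S$. The characters $\chi w$ are distinct, so the sum of these planes is direct.
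\end{proof}

Call an ideal of $S$ \emph{transversal} if, for every root $\be$, it contains an element $x_{2\la}$ such that $\bar\be,\la$ are two members of a basis of $\La$.

\begin{lemma}\label{lem:J}
The ideal $J$ contains a finite product of transversal ideals and ideals $(c_\al)$.
\end{lemma}

\begin{proof}
Consider the following finitely generated ideals:
\begin{enumerate}
\item[(a)] $\fii_w$, where $w\in W^\circ$ is not exceptional;
\item[(b)] $\fii_w$, where $w$ is exceptional in a factor $A_2^{ad}$;
\item[(c)] $(x_{\la_1},x_{\la_2})$, where $\la_1,\la_2$ is a basis of a factor $A_2^{sc}$ or $G_2$.
\end{enumerate}
Each contains $x_{2\la}$ for all $\la$ in a subgroup $L$. Here $L$ is a direct summand of rank $2$ in cases (a) and (c), and $L=L_w$ in case (b). By Lemma \ref{lem:lattice}, the image of $L$ in $\La/\Z\bar\be$ is nonzero modulo every prime number. So this image contains a primitive vector, and the ideals are transversal.

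It remains to show that every prime $\fp\supseteq J$ contains one of these ideals or some $c_\al$. Suppose that the root datum is a product of two factors, with Weyl groups $W_1,W_2$ and determinant ideals $J_1,J_2$. If $d_1$ and $d_2$ are determinants for the factors, the Kronecker product shows that $d_1^{|W_2|}d_2^{|W_1|}\in J$. So $\fp$ contains $J_1$ or $J_2$. By induction on the rank, we may assume that the root datum is indecomposable.

By Lemma \ref{lem:inertia}, the only case left is that the root datum is $A_2^{sc}$ or $G_2$, and that $\fp$ contains $x_{\la_1}$ and $[3]x_{\la_2}$. If $x_{\la_2}\notin\fp$, then $\fp$ contains $[3]x_{\la_2}/x_{\la_2}$, which has constant term $3$. It also contains an element of $J$ whose constant term is a power of $2$. So it contains a unit, which is absurd.
\end{proof}

\begin{lemma}\label{lem:baire}
Suppose that $\vartheta_\be$ is regular on $A/x_\be A$. If $\bar\be,\la$ are two members of a basis, then $x_{2\la}$ is regular on $A/x_\be A$.
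\end{lemma}

\begin{proof}
Put $R_1=R\lbr x_{\bar\be}\rbr/(x_\be)$. Then $S/x_\be S$ is a power series ring over $R_1$ in $x_\ga$, $x_\la$ and further variables. Let $\mathfrak n$ be the annihilator of $[2]x$ in $R_1\lbr x\rbr$. The annihilator of $x_{2\la}$ in $S/x_\be S$ consists of the series in the other variables with coefficients in $\mathfrak n$, taken at $x=x_\la$. By \eqref{eq:mu}, $[2]x_\ga$ divides $\vartheta_\be$. So for every $n\in\mathfrak n$, a power of $\pi$ kills $n(x_\ga)$. If $\ka=0$, then $\mathfrak n=0$ and we are done.

Let $\ka$ be regular. There is a projection $\La\to\Z\bar\be$ that maps $\Sigma$ into $\Z\be$. Indeed, any projection will do if $\be=\bar\be$. Otherwise, in the factor $C_n^{sc}$ with long roots $\pm2\epsilon_j$ and $\be=2\epsilon_1$, send every $\epsilon_j$ to $\epsilon_1$, and send the other factors to $0$. The induced map $S/x_\be S\to R_1\lbr x_\ga\rbr$ sends every $\ka_\al$ to $-a$. So each element of $\mathfrak n$ is killed by a power of $a$.

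The group $\mathfrak n$ is complete in the $x$-adic topology, and it is the union of the closed subgroups $\{n:a^kn=0\}$. By Baire's theorem one of them is open, and so contains $x^m\mathfrak n$ for some $m$. Hence $a^k\mathfrak n=0$ for this $k$. Since $a\equiv-\ka_\be$ is invertible in $A/x_\be A$, the lemma follows.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:main}
Let $R$ be any commutative ring, and let $F$ and the root datum be such that $\HF$ is defined. Then $\{T_{I_w}\}_{w\in W}$ is an $A$-basis of $\HF$, and the following are equivalent:
\begin{enumerate}
\item $\WHF=\HF$;
\item if $q\in Q$ and $q(T_i-t)$ preserves $A$ for some $i$, then $q\in A$;
\item $z_\al c_\al$ is regular on $A/x_\be A$ for all roots $\al,\be$.
\end{enumerate}
\end{theorem}

\begin{proof}
The basis was obtained in Section 3, and it shows that (1) implies (2).

Each $A/x_\be A$ embeds in $Q/A$, and $Q/A$ is a union of iterated extensions of these modules. So (3) says that all $z_\al c_\al$ are regular on $Q/A$. By $W$-equivariance, it is enough to require this for simple $\al$. By \eqref{eq:c}, the element $q(T_i-t)=qz_iX_i$ preserves $A$ exactly when $qz_ic_i\in A$. Thus (2) and (3) are equivalent.

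Assume (3). Since $z_\be\equiv\vartheta_\be$ modulo $x_\be$, Lemmas \ref{lem:J} and \ref{lem:baire} show that $J$ contains, for each $\be$, an element that is regular on $A/x_\be A$. So no nonzero element of $Q/A$ is killed by $J$. By Lemma \ref{lem:cramer}, $\WHF\subseteq\DD_A$. Proposition \ref{prop:basis}(2) now gives $\WHF=\DD_A\cap N(z)=\HF$.
\end{proof}

The next corollary contains \cite[Theorem 4.10]{Zh}, because $[2]x$ is regular whenever $2$ is.

\begin{corollary}\label{cor:explicit}
\begin{enumerate}
\item Let $\ka=0$. Then $\WHF=\HF$ if and only if $2$ is regular in $R$, and either $2\in R^\times$ or there is no factor $C_n^{sc}$.
\item Let $a$ be regular, and suppose that $2\in R^\times$ or that there is no factor $C_n^{sc}$. Then $\WHF=\HF$ if and only if $[2]x$ is regular in $R\lbr x\rbr$, and either $2$ is regular or there is no factor $B_n^{ad}$.
\end{enumerate}
\end{corollary}

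\begin{proof}
If $2\in R^\times$ or there is no factor $C_n^{sc}$, then $x_\be\sim x_{\bar\be}$. In that case $S/x_\be S$ is a power series ring over $R_F$.

(1) If equality holds, then $z_\be\equiv2x_\ga$ is regular on $S/x_\be S$. So $2$ is regular on this ring and on its subring $R$. If $\be=2\bar\be$, then $x_\be\sim2x_{\bar\be}$, so $x_{\bar\be}\in2x_{\bar\be}S$ and $2\in R^\times$. Conversely, under the stated conditions $z_\al c_\al$ has the regular constant term $2x_\ga$ or $4x_\ga$.

(2) The constant term of $\pi$ is regular, so $S/x_\be S$ embeds in $A/x_\be A$. The constant term of $\ka_\al z_\al c_\al$ is $2(t-t^{-1})$ if $\al^\vee\in2\La^\vee$, and is $t-t^{-1}$ otherwise. Modulo $x_\al$ the element equals its constant term. So condition (3) of the theorem holds exactly when these constant terms are regular in $R_F$. Finally, $t-t^{-1}\sim\ka(x_\ga)\cdot[2]x_\ga$.
\end{proof}

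\begin{example}\label{ex}
(1) Let $R=\Z\oplus\Q/\Z$, where the second summand has square zero, and let $F=x+y-xy$. Then $[2]x=x(2-x)$ kills $\sum_{k\ge0}2^{-k-1}x^k$. So $\WHF\neq\HF$ even in type $A_2$. Thus a finiteness hypothesis on $R$ is needed in Theorem \ref{thm:stab} below.

(2) Let $\ka=0$, let $2$ be regular, and take the root datum $C_n^{sc}$ with $\al_n$ long. Then $1/2\in Q$ and $J=S$. Dividing $z_\al$ by $2$ for the long roots gives a parameter family $z^0$ with $N(z^0)=N(z)$. Each $z^0_\al$ is regular modulo $2$ and modulo every $x_{\bar\be}$, hence on $Q/A$. So $\WHF=H(z^0)$. This is the ring generated by $A$, $T_1,\dots,T_{n-1}$ and $\frac12(T_n-1)$.
\end{example}

\section{The stabilizer over Noetherian rings and Krull domains}

For the rest of the paper, $R$ is a Noetherian ring or a Krull domain. Power series rings over $R$ and their localizations are then of the same kind \cite[Theorems 3.3 and 12.4]{Ma}. In this section we also assume that $2$ is regular if $\ka=0$.

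A power series over $R$ is regular exactly when it is nonzero modulo each associated prime of $R$; for a domain, the only such prime is $0$. Modulo these primes $[2]x\ne0$, by the remark after \eqref{eq:mu}. Hence $[2]x$ and all $x_{2\al}$ and $c_\al$ are regular.

Replace each root $\al$ with $\al^\vee\in2\La^\vee$ by $2\al$, so that each factor $B_n^{ad}$ becomes $C_n^{sc}$. This gives a root datum $\Sigma'$ with the same lattice and Weyl group, in which all coroots are primitive. We keep the ring $A$ and the elements $z_\al$, and we mark the other objects attached to $\Sigma'$ with a prime. Thus $X_i'=c_i^{-1}X_i$ and $x'_w=x_wc_w$. Let $\HF'$ be the ring generated by $A$ and the elements
\[
z_iX_i'=c_i^{-1}(T_i-t).
\]
It preserves $A$, and it is a free $A$-module of rank $|W|$ by Proposition \ref{prop:basis}.

Let $\cP$ be the set of primes of $A$ associated to $A/uA$ for some regular $u$. In the Krull case these are the primes of height one. For $\fP\in\cP$ put $W_\fP=W_{\fP\cap S}$ and
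\[
O_\fP=\{q\in K: uq\in A\text{ for some }u\in A\setminus\fP\}.
\]
We use three standard facts.
\begin{enumerate}
\item[(P1)] $A=\bigcap_{\fP\in\cP}O_\fP$.
\item[(P2)] For regular $u$, the zero divisors on $A/uA$ form the union of the $\fP\in\cP$ that contain $u$.
\item[(P3)] Write $S=C\lbr y_1,\dots,y_m\rbr$, where $C$ is the power series ring over $R$ in the remaining variables. If $\fP\in\cP$ contains a regular element $u$ of $C$, then $\fP\cap S=\fq\lbr y_1,\dots,y_m\rbr$ with $\fq=\fP\cap C$.
\end{enumerate}
In the Noetherian case, (P3) follows from \cite[Theorem 23.2]{Ma}. In the Krull case, $uC$ contains a product of primes $\fq_j$ of height one. So $\fP\cap S$ contains one of the nonzero primes $\fq_j\lbr y_1,\dots,y_m\rbr$, and is equal to it.

\begin{lemma}\label{lem:primes}
Let $\fP\in\cP$, and assume that $2\notin\fP$ if $\ka=0$.
\begin{enumerate}
\item If $\la_1,\la_2$ are two members of a basis, then $\fP$ does not contain both $x_{2\la_1}$ and $x_{2\la_2}$. In particular, every element of $W_\fP\cap W^\circ$ is exceptional.
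\item If $\fP$ contains a regular element of $S_0$, then it contains no $z_\al$.
\item If $c_\al\in\fP$, then $\pm2\al$ are the only roots $\be\in\Sigma'$ with $x_\be\in\fP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fp=\fP\cap R$. Then $\fP$ contains all series with coefficients in $\fp$; in the Krull case this follows from (P3). If $\ka$ is regular, then $\ka_\al\notin\fP$, so $\ka\ne0$ over $R/\fp$. In both cases, $[2]x\neq0$ over $R/\fp$.

(1) Otherwise (P3), with $C=R\lbr x_{\la_1}\rbr$, would put all coefficients of $[2]x$ in $\fp$. The second statement follows from Lemma \ref{lem:lattice}(1).

(2) By (P3), $\fP\cap S=\fq\lbr x_\ga\rbr$. By \eqref{eq:z}, $z_\al\in\fP$ would force $t^2-1$ to vanish over the domain $R/\fp$, or $2x_\ga$ if $\ka=0$. This is impossible by \eqref{eq:mu}.

(3) For any other such $\be$, the group $W_\fP$ would contain $s_\al$ and $s_\be$. Since $\al$ is a short root of a factor $B_n^{ad}$, they generate a dihedral group of order $4$ or $8$. This group contains an involution in $W^\circ$, contrary to (1).
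\end{proof}

\begin{lemma}\label{lem:residue}
Let $\ka$ be regular, let $h$ be $c$ or $g$, and suppose that $f$ and $h^{-1}fh$ lie in $\DD'_A$. If $c_\al\in\fP\in\cP$, then $x_\al f_w\in O_\fP$ for all $w$.
\end{lemma}

\begin{proof}
Write $O=O_\fP$, $s=s_\al$, and $X=x_{2\al}^{-1}(1-\de_s)$, and let $\De$ be the operator given by $X$. Since $s\in W_\fP$, the ring $O$ is stable under $s$ and $\De$. So $O+OX$ is a ring, and it contains $\de_s$. By Lemma \ref{lem:primes}(3), it also contains $x_\be^{-1}$ for all $\be\in\Sigma'$ other than $\pm2\al$. Since $\de_vX'_\be=X'_{v(\be)}\de_v$, the set $\sum_v(O+OX)\de_v$ is stable under right multiplication by $A$ and by all $X_\be'$. Hence it contains $\DD'_A$. Applied to $f$ and to $h^{-1}fh$, this gives
\[
f_w+f_{sw}\in O,\qquad f_w\tfrac{w(h)}{h}+f_{sw}\tfrac{sw(h)}{h}\in O .
\]

By \eqref{eq:mu} and Lemma \ref{lem:primes}, for each $v\in W$ we have $v(h)=(1+e_\al)m_v$ with $m_v$ a regular element of $A\setminus\fP$. So $sw(h)/h\in O$. Eliminating $f_{sw}$ gives
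\[
f_w\,x_{2\al}\,\De(w(h))/h\in O .
\]
Now $\De(w(h))=\De(e_\al)s(m_w)+(1+e_\al)\De(m_w)$, and
\[
\De(e_\al)=(e_\al-e_\al^{-1})/x_{2\al}\sim\ka_\al
\]
is a unit of $A$. So $\De(w(h))\notin\fP$, and $f_wx_{2\al}/h\in O$. Multiplying by $h/c_\al\in A$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:stab}
Let $R$ be Noetherian or a Krull domain, let $\ka$ be regular, and take any root datum. Let $\fb\subseteq A$ be the ideal of elements killed by a power of $2$.
\begin{enumerate}
\item $\WHF=\HF$ if and only if there is no factor $B_n^{ad}$ or $2$ is regular in $R[1/a]$.
\item In all cases $\WHF=\HF+\fb\HF'$. In particular, $\WHF=\HF'$ if $2$ is nilpotent in $R$.
\item In all cases $\HF=\{f\in\WHF: f\cdot cA\subseteq cA\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{thm:main} and (P2), equality fails exactly when some $\fP\in\cP$ contains elements $x_\be$ and $z_\al c_\al$. By Lemma \ref{lem:primes}, this requires $c_\al\in\fP$ and $\be=\pm\al$. Then $\al$ is primitive and $c_\al\equiv2$ modulo $x_\al$. So the question is whether $2$ is regular on $A/x_\al A$.

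This ring is the localization of $R_F\lbr\La/\Z\al\rbr_F$ at the image of $\pi$. That image is divisible by $a$ and has constant term $\pm a^{|\Sigma|}$. So the associated primes of $A/x_\al A$ are those extended from the associated primes of $R$ that do not contain $a$. This proves (1).

(2) By Lemma \ref{lem:J}, $J'$ contains a product of transversal ideals. By Lemma \ref{lem:primes}(1) and (P2), for each $\be\in\Sigma'$ it therefore contains an element that is regular on $A/x_\be A$. So Lemma \ref{lem:cramer} gives
\begin{equation}\label{eq:D'}
\{f\in Q'_W:f\cdot A\subseteq A\}=\DD'_A .
\end{equation}
The $z_\al$ are regular on $Q'/A$, by Lemma \ref{lem:primes}(2). Hence Proposition \ref{prop:basis}(2) gives $\WHF\subseteq\DD_A'\cap N'(z)=\HF'$.

Let $b\in A$ with $2^kb=0$. Since $\ka_\al x_{-\al}=2-(1+e_\al)$, we have $(\ka_\al x_{-\al})^kb\in c_\al bA$. So $b/c_\al\in bQ$, and by iteration $bQ'=bQ$. Thus $\fb\HF'\subseteq N(z)$, and therefore $\fb\HF'\subseteq\WHF$.

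This proves (2) if $\fb=A$. If $R$ is a domain and $\fb\ne A$, then $\fb=0$ and (1) applies. In the remaining case $R$ is Noetherian, and $A/\fb$ is the coefficient ring attached to the quotient $\bar R$ of $R$ by its $2$-power torsion. The associated primes of $\bar R$ are among those of $R$. So $\ka$ is regular over $\bar R$, and so is $2$. By (1) for $\bar R$, every $f\in\WHF$ differs from an element of $\HF$ by an element with coefficients in $\fb Q$. This difference lies in the free $A$-module $\HF'$ and is killed by a power of $2$. So it lies in $\fb\HF'$.

(3) We saw in Section 3 that $\HF$ preserves $cA$. Conversely, let $f\in\WHF$ preserve $cA$. By \eqref{eq:D'}, both $f$ and $c^{-1}fc$ lie in $\DD_A'$. Take $w$ of maximal length with $f_w\neq0$, and write $f_w=qz_w/x_w$. Since $f\in\HF'$, we have $qc_w\in A$.

Let $\fP\in\cP$. If $c_w\notin\fP$, then $q\in O_\fP$. Otherwise $c_\al\in\fP$ for some $\al\in\Sigma(w)$. Then $z_w\notin\fP$, and Lemma \ref{lem:residue} again gives $q\in O_\fP$. So $q\in A$ by (P1). Subtracting $(-1)^{\ell(w)}qZ_{I_w}$ removes the term $\de_w$ and changes only shorter terms. By induction, $f\in\HF$.
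\end{proof}

\section{The formal affine Hecke algebra as an endomorphism ring}

In this section we drop all conditions on the coefficients and consider the ring
\[
\mathbf E_F=\{f\in\End_{A^W}(A): f(gA)\subseteq gA\}.
\]
The action on $A$ gives a homomorphism $\HF\to\mathbf E_F$. The relevant conditions are the following.
\begin{enumerate}
\item[(C2)] Either $\ka$ is regular, or $2\in R^\times$, or $2$ is regular and $W$ acts faithfully on $\La/2\La$.
\item[(C3)] Either $[3]x$ is regular in $R\lbr x\rbr$, or there is no factor of type $A_2$ or $G_2$.
\end{enumerate}
Under (C2), the assumptions of Section 5 hold.

\begin{lemma}\label{lem:onez}
Assume \textup{(C2)} and \textup{(C3)}, and let $\fP\in\cP$. Then $W_\fP\cap W^\circ=\emptyset$, and $z_\al\in\fP$ for at most one root $\al$. If $\ka=0$, then all $c_\al$ are units.
\end{lemma}

\begin{proof}
If $W$ acts faithfully on $\La/2\La$, then there is no factor $B_n^{ad}$ or $C_n^{sc}$. This gives the last statement. Suppose that $\ka=0$ and $2\in\fP$. By (P3), $\fP$ is extended from $R$. Looking at linear terms, we see that it contains no $x_\la$ with $\la\notin2\La$, and no $z_\al$. So $W_\fP=1$, and the lemma holds.

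In all other cases Lemma \ref{lem:primes} applies. An exceptional element of $W_\fP$ would put the regular sequence $x_{\la_1},[3]x_{\la_2}$ in $\fP$, contrary to (P2). So $W_\fP\cap W^\circ=\emptyset$.

Let $\phi(x)=\mu(x)$ if $\ka$ is regular, and $\phi(x)=x$ if $\ka=0$. By \eqref{eq:z}, the ideal $(z_\al,z_\be)$ contains $d=\phi(x_\al)-\phi(x_\be)$. By Lemma \ref{lem:primes}(2), it suffices to show that $d$ is regular in $S_0$ when $\al\neq\be$. If $\be=-\al$, then $d\sim\ka_\al x_{2\al}$ or $d=2x_\al$, and both are regular.

Otherwise let $m$ be the largest integer dividing the image of $\be$ in $\La/\Z\bar\al$. Suppose that an odd prime $p$ divides $m$. By Lemma \ref{lem:lattice}(3), the group $\langle s_\al,s_\be\rangle$ contains some $w\in W^\circ$, and $L_w\subseteq\Z\bar\al+p\La$. By Lemma \ref{lem:lattice}(1) and (2), $w$ is exceptional and $p=3$. Hence, by (C3), $[m]x$ is nonzero modulo each associated prime of $R$. Modulo these primes $\phi$ is not constant. A homomorphism $\La\to\Z$ with $\al\mapsto0$ and $\be\mapsto m$ sends $d$ to $\phi(0)-\phi([m]x)$, which is therefore nonzero modulo each of them. So $d$ is regular.
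\end{proof}

\begin{prop}\label{prop:end}
Under \textup{(C2)} and \textup{(C3)}, the algebra $K_W$ acts faithfully on $A$, and $\End_{A^W}(A)=\DD'_A$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:inertia} for $\Sigma'$, every prime containing $J'$ contains some $\fii_w$ with $w\in W^\circ$. Each such ideal contains a regular element $x_{2\la_1}$. So $J'$ contains a regular element, and Lemma \ref{lem:cramer} gives faithfulness. Moreover, by Lemmas \ref{lem:inertia} and \ref{lem:onez}, no $\fP\in\cP$ contains $J'$.

Let $f\in\End_{A^W}(A)$. For $u_1,\dots,u_{|W|}\in S$, put $d=\det(w(u_k))_{w,k}$. For $u\in A$, let $d_k(u)$ be this determinant with $u_k$ replaced by $u$. Cramer's rule gives $du=\sum_kd_k(u)u_k$. Each element of $W$ multiplies $d$ and all $d_k(u)$ by the same sign. So $d^2$ and $d\,d_k(u)$ are invariant, and
\[
d^2f(u)=\sum_kd\,d_k(u)f(u_k).
\]
Expanding each $d_k(u)$ along the column of $u$, we see that $d^2f$ is the action of an element of $\bigoplus_w A\de_w$.

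By triangularity, $d=\pm\det(X'_{I_w}\cdot u_k)\prod_wx'_w$. So the ideal generated by all the $d^2$ contains a regular element, and $f$ is the action of some $\sum p_wX'_{I_w}\in K_W$. Lemma \ref{lem:cramer} gives $J'p_w\subseteq A$. Hence $p_w\in A$ by (P1).
\end{proof}

\begin{theorem}\label{thm:end}
Let $R$ be Noetherian or a Krull domain. Then $\HF\to\mathbf E_F$ is an isomorphism if and only if \textup{(C2)} and \textup{(C3)} hold.
\end{theorem}

\begin{proof}
Assume (C2) and (C3), and let $f\in\mathbf E_F$. By Proposition \ref{prop:end}, the map is injective, and both $f$ and $g^{-1}fg$ lie in $\DD'_A$. Take $w$ of maximal length with $f_w\ne0$, and write $f_w=qz_w/x_w$. We have $c_{-\al}\sim c_\al$, so
\[
w(g)/g\sim\prod_{\al\in\Sigma(w)}z_{-\al}/z_\al .
\]
The coefficients of $X'_{I_w}$ in $f$ and in $g^{-1}fg$ lie in $A$. This gives
\[
qc_wz_w\in A,\qquad qc_w\prod_{\al\in\Sigma(w)}z_{-\al}\in A .
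\]

Let $\fP\in\cP$. If $c_w\notin\fP$, then by Lemma \ref{lem:onez} one of these two multipliers of $q$ lies outside $\fP$, so $q\in O_\fP$. If $c_w\in\fP$, then $\ka$ is regular and $z_w\notin\fP$, and Lemma \ref{lem:residue} gives $q\in O_\fP$. Hence $q\in A$. Subtracting $(-1)^{\ell(w)}qZ_{I_w}$ and repeating, we obtain $f\in\HF$.

Conversely, assume that the map is an isomorphism. Every element of $K_W$ has a regular multiple in $\HF$, so $K_W$ acts faithfully on $A$. Consequently, every $f\in K_W$ that preserves $A$ and $gA$ lies in $\HF$. We contradict this in each case where (C2) or (C3) fails.

\emph{Case 1: $\ka=0$ and $2r=0$ with $0\neq r\in R$.} Then $rz_\al=rx_\al=rz_{-\al}$, and $rc_\al=0$ if $\al^\vee\in2\La^\vee$. So $rg$ is $W$-invariant, and $rX_i$ preserves $A$ and $gA$. But $rX_i=(r/x_i)Z_i$, and $r/x_i\notin A$.

From now on we may assume that $2$ is regular if $\ka=0$.

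\emph{Case 2: $\ka=0$, $2\notin R^\times$, and some $w\ne1$ acts trivially on $\La/2\La$.} Since $x_{2\la}\sim2x_\la$, we have $\fii_w\subseteq2S$. For the same reason $g=2^kg_0$, where $g_0$ is regular modulo $2$: up to a unit, it is a product of series whose linear terms have a unit coefficient. The element $\frac12g_0(1-\de_w)$ maps $A$ into $g_0A$, so it preserves $A$ and $gA$. The coefficients $f_v$ of every $f\in\HF$ lie in $S[1/x_{\bar\al}:\al\in\Sigma]$. But $g_0/2$ does not lie in this ring, because $g_0$ and the $x_{\bar\al}$ are regular on $S/2S\ne0$.

In the last two cases $[3]x$ is a zero divisor. Choose an associated prime $\fp=\operatorname{Ann}(r)$ of $R$ that contains its coefficients. Then $rx_{3\la}=0$ for all $\la\in\La$.

\emph{Case 3: there is a factor $A_2^{sc}$ or $G_2$.} This factor has positive roots $\al,\be$ with $\al+\be\in3\La$. By \eqref{eq:diff} and \eqref{eq:z}, $rz_{-\be}\in z_\al A$. Let $w_0$ be the longest element of $W$, and put $f=rz_\al^{-1}z_{w_0}\de_{w_0}$. Then $f$ preserves $A$. So does $g^{-1}fg$, whose coefficient is a unit times $rz_\al^{-1}\prod_{\nu\in\Sigma_+}z_{-\nu}$.

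Hence $f\in\HF\subseteq N(z)$, that is, $r/z_\al\in Q$. So some nonzero element of $S_0$ is a multiple in $S$ of $t^2-e_\al$, or of $2x_\ga-x_\al$ if $\ka=0$. Compare the forms of lowest degree in the variables $x_\la$. The constant term $t^2-1$, or $2x_\ga$, is regular and divisible by $x_\ga$. So the lowest form of that multiple is a nonzero multiple of $x_\ga$. This is impossible for an element of $S_0$.

\emph{Case 4: there is a factor $A_2^{ad}$.} Take $w$ and $\la_1$ as in Lemma \ref{lem:lattice}(2). Then $r\fii_w\subseteq x_{\la_1}S$, so $rgx_{\la_1}^{-1}(1-\de_w)$ maps $A$ into $gA$. It therefore lies in $\HF$, and $rg/x_{\la_1}\in Q$. This means that $rv\in x_{\la_1}S$, where $v$ is a product of elements $x_\be$, $c_\be$, $\pi$ and series from \eqref{eq:z}. Hence $v$ vanishes in the domain $(R/\fp)\lbr x_\ga\rbr\lbr\La/\Z\la_1\rbr_F$.

This domain has characteristic $3$, and every $x_\be$ has a nonzero linear term in it, by Lemma \ref{lem:lattice}(2). The element $v$ is a product of nonzero one-variable series over $(R/\fp)\lbr x_\ga\rbr$, evaluated at various $x_\be$. So $v$ does not vanish, a contradiction.
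\end{proof}

For the universal law over the Lazard ring, and for $x+y-xy$ over any Noetherian ring, (C2) and (C3) hold for every root datum. We end with the largest possible supply of denominators in the structure theorem.

\begin{corollary}\label{cor:denom}
Assume \textup{(C2)} and \textup{(C3)}, and let $M\subset A$ be a $W$-stable multiplicative set of regular elements. Then
\[
\Big\{f=\sum_wq_wT_{I_w}:q_w\in M^{-1}A,\ f\cdot A\subseteq A\Big\}=\HF
\]
if and only if every $z_\al c_\al$ is regular on $A/mA$ for all $m\in M$. If there is no factor $B_n^{ad}$, then $M$ may be taken to be the set of all regular elements of $R\lbr\La\rbr_F$.
\end{corollary}

\begin{proof}
The condition says that all $z_\al c_\al$ are regular on $M^{-1}A/A$. Its necessity follows from the elements $q(T_i-t)$, as in Theorem \ref{thm:main}.

Conversely, an element $f$ of the left side lies in $\DD'_A$, by Proposition \ref{prop:end}. Subtract the terms with $q_w\in A$. If anything remains, then for $w$ of maximal length with $q_w\ne0$ we have $q_wz_wc_w\in A$. So $q_w\in A$, a contradiction.

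The last statement follows from (P2), Lemma \ref{lem:primes}(2) and the first paragraph of the proof of Lemma \ref{lem:onez}.
\end{proof}

\end{document}
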